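\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\jap}{\langle\xi\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Optimal convergence rates of the fractional to the local Dirichlet problem on rough domains}
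\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the solution of the fractional Dirichlet problem approaches its local counterpart in $W^{s,2}(\R^d)$ as $s\uparrow1$. On every bounded open set with a Hardy inequality, and hence on every Lipschitz domain, the error is $O(1-s)$ for all exterior values in $W^{1,2}(\R^d)$. This improves the rate $\sqrt{1-s}$ of Bungert and del Teso. On Lipschitz domains with zero exterior values, the order $1-s$ is exact for every non-zero right hand side in $L^2$. For boundaries with an arbitrary modulus of continuity $\omega$ we find the exact worst-case rate. In dimension $d\geq3$ it is linear if and only if $\int_0^1\omega(r)|\log r|\dd r/r<\infty$.
\end{abstract}

\section{Introduction}

We study the speed of the transition from the fractional to the classical Laplacian under Dirichlet conditions, and how this speed depends on the domain. Given a bounded open set $\Omega\subset\R^d$ and $s\in(0,1)$, let $u_s$ solve
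\begin{align}\label{eq:fld}
\begin{dcases}
(-\Delta)^su_s=f_s&\text{in }\Omega,\\
u_s=g&\text{in }\R^d\setminus\Omega.
\end{dcases}
\end{align}
We use the normalization of \cite{BdT}, namely
\[
(-\Delta)^s\phi(x):=4C_{s,d}\operatorname{P.V.}\int_{\R^d}\frac{\phi(x)-\phi(y)}{|x-y|^{d+2s}}\dd y,\qquad C_{s,d}:=\frac{d(1-s)}{|\partial B_1|},
\]
which is compared with the usual one in Appendix~\ref{app:norm}. The limit problem is
\begin{align}\label{eq:ld}
\begin{dcases}
-\Delta u=f&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega,
\end{dcases}
\end{align}
and its solution is extended by $g$ outside $\Omega$.

Qualitative results on this limit start with the formula of Bourgain, Brezis and Mironescu \cite{BBM01}. Convergence of the solutions was shown, among other places, in \cite{BH,FKV}, and \cite{Fog} treats the regional fractional $p$-Laplacian in the energy norm. Two quantitative results are closest to ours. Jarohs, Salda\~na and Weth \cite{JSW} proved that $s\mapsto u_s$ is differentiable in $L^\infty(\Omega)$ at $s=1$ if $\Omega$ is of class $C^2$, $f_s=f$ is H\"older continuous and $g=0$. They described the derivative through the logarithmic Laplacian of \cite{CW}. In the energy norm, Bungert and del Teso \cite[Theorem~1]{BdT} showed that
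\begin{equation}\label{eq:BdT}
\norm{u_s-u}_{W^{s,2}(\R^d)}^2\lesssim1-s+\norm{f_s-f}_{L^1(\Omega)}
\end{equation}
for Lipschitz domains, bounded right hand sides and $g=0$. Their constant involves $\norm{u_s}_{C^{0,s}(\R^d)}$, which they control under an exterior ball condition. They extended \eqref{eq:BdT} to $g\in C^{2,\alpha}$ and, with a logarithmic loss, to a class of $g\in C^{1,\alpha}$. They expected the rate $\sqrt{1-s}$ to be sharp.

Our \textbf{aim is to find the optimal rate}, both on Lipschitz domains and on much rougher ones. Rather than comparing energies, we insert $u$ into the fractional equation and estimate the residual. For a harmonic function the mean value property removes the singular part of the integral, and Hardy's inequality controls the remaining tail. If Hardy's inequality is not available, we enlarge $\Omega$ by $e^{-1/(1-s)}$, the length below which the two operators differ substantially. The hardest step is to show that the resulting bound is attained. For this we attach infinitely many generations of thin, randomly placed needles to a flat boundary. Obstacles of critical capacity are a classical tool \cite{RT,CM}. Here each generation has to be placed on the very steep boundary left by the previous ones, with constants that do not deteriorate.

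For $f_s=f$ the outcome is
\[
\norm{u_s-u}_{W^{s,2}(\R^d)}\lesssim1-s
\]
under Hardy's inequality (Theorems~\ref{thm:main} and~\ref{thm:exact}), and
\[
\norm{u_s-u}_{W^{s,2}(\R^d)}\lesssim(1-s)\bigg(\int_{e^{-1/(1-s)}}^1\omega(r)|\log r|\frac{\dd r}{r}\bigg)^{1/2}
\]
if the boundary has modulus of continuity $\omega$. The second bound is attained for every $\omega$ when $d\geq3$ (Theorem~\ref{thm:omega}). It comes from an estimate which holds on every bounded open set (Theorem~\ref{thm:general}).

\subsection{Notation}

Throughout, $\eps:=1-s$ and $\delta(x):=\dist(x,\R^d\setminus\Omega)$. A norm without a subscript is an $L^2$-norm, and $(\phi)_B$ is the mean of $\phi$ over $B$. We put $\jap:=(1+|\xi|^2)^{1/2}$ and $\norm\phi_{H^t}:=\norm{\jap^t\hat\phi}$, with the unitary Fourier transform. The energy forms are $\E_1(w,\phi):=\int_{\R^d}\nabla w\cdot\nabla\phi\dd x$ and
\[
\E_s(w,\phi):=2C_{s,d}\int_{\R^d}\int_{\R^d}\frac{(w(x)-w(y))(\phi(x)-\phi(y))}{|x-y|^{d+2s}}\dd y\dd x .
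\]
As in \cite{BdT}, we set $[\phi]_s^2:=\E_s(\phi,\phi)$ and $\norm\phi_{W^{s,2}(\R^d)}^2:=\norm\phi^2+[\phi]_s^2$.

For $t\in[0,1]$ let $V_t$ be the closure of $C_c^\infty(\Omega)$ in $H^t(\R^d)$, and let $H^{-t}(\Omega)$ be its dual. Solutions are weak solutions: $u_s\in g+V_s$ satisfies $\E_s(u_s,\phi)=\langle f_s,\phi\rangle$ for $\phi\in V_s$, and $u\in g+V_1$ satisfies $\E_1(u,\phi)=\langle f,\phi\rangle$ for $\phi\in V_1$.

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We say that $\Omega$ is of class $C^{0,\omega}$ if, near each boundary point and after a rotation, it coincides with a set $\{x_d>\gamma(x')\}$, where $|\gamma(x')-\gamma(y')|\leq A\,\omega(|x'-y'|)$ for some constant $A$. For such sets $V_t$ consists of all $H^t$-functions vanishing a.e.\ outside $\Omega$ \cite[Theorem~3.29]{McL}, so our solutions agree with those of \cite{BdT}. Finally, for any non-decreasing $\omega:(0,1]\to[0,\infty)$ we define
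\[
R_\omega(s):=(1-s)\bigg(\int_0^{1/(1-s)}\tau\,\omega(e^{-\tau})\dd\tau\bigg)^{1/2}.
\]

\subsection{Main results}

The set $\Omega$ is always bounded and open. Our first result assumes Hardy's inequality,
\begin{equation}\label{eq:hardy}
\norm{\phi/\delta}_{L^2(\Omega)}\leq C_H\norm{\nabla\phi}\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
It always holds for $d=1$. For $d\geq2$ it holds if $\R^d\setminus\Omega$ has uniformly positive capacity density \cite{Anc}. This covers all Lipschitz domains, all simply connected planar domains and all planar domains of class $C^{0,\omega}$.

\begin{theorem}[Linear convergence rate]\label{thm:main}
Assume \eqref{eq:hardy}, and let $t\in[0,1)$, $f\in H^{-t}(\Omega)$ and $g\in H^1(\R^d)$. There is $C=C(\Omega,t)$ such that, for all $s\in(0,1)$ with $s\geq t$ and all $f_s\in H^{-s}(\Omega)$,
\[
\norm{u_s-u}_{W^{s,2}(\R^d)}\leq C\Big(\frac{1-s}{\sqrt s}\big(\norm f_{H^{-t}(\Omega)}+\norm g_{H^1}\big)+\norm{f_s-f}_{H^{-s}(\Omega)}\Big).
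\]
\end{theorem}

\begin{remark}[Comparison with earlier rates]
Since $\norm{f_s-f}_{H^{-s}(\Omega)}^2\leq\norm{f_s-f}_{L^\infty}\norm{f_s-f}_{L^1}$, we obtain \eqref{eq:BdT} with $(1-s)^2$ in place of $1-s$. No H\"older bound on $u_s$ is needed, and there is no logarithmic loss for any $g\in H^1(\R^d)$. The factor $s^{-1/2}$ reflects the growth of $[u]_s$ as $s\downarrow0$. In \cite{BH} the rate $\sqrt{1-s}$ was predicted for a Gagliardo norm defined \emph{without} the factor $1-s$. Theorem~\ref{thm:main} gives this rate in that norm.
\end{remark}

To identify the leading term we use the form
\[
Q(w,\phi):=\int_{\R^d}|\xi|^2(\beta+2\log|\xi|)\,\hat w\,\overline{\hat\phi}\dd\xi,
\]
where $\beta$ is the dimensional constant defined after \eqref{eq:symbol}. Part (a) below is an energy norm counterpart of the expansion in \cite{JSW}.

\begin{theorem}[Exact order]\label{thm:exact}
In the setting of Theorem~\ref{thm:main} let $f_s=f$.
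\begin{enumerate}[\rm(a)]
\item There is a unique $v\in V_1$ with $\E_1(v,\phi)=Q(u,\phi)$ for all $\phi\in C_c^\infty(\Omega)$, and
\[
\norm{u_s-u-(1-s)v}_{W^{s,2}(\R^d)}=o(1-s)\qquad\text{as }s\uparrow1.
\]
\item If $\Omega$ is Lipschitz, $g=0$ and $f\in L^2(\Omega)\setminus\{0\}$, then $v\neq0$. Hence the error has exact order $1-s$, both in $W^{s,2}(\R^d)$ and in $L^2(\Omega)$.
\end{enumerate}
\end{theorem}

For $d\geq3$ a continuous boundary does not imply \eqref{eq:hardy}. The next theorem gives the optimal rate for each modulus of continuity.

\begin{theorem}[Optimal rate for continuous boundaries]\label{thm:omega}
Let $\omega$ be a modulus.
\begin{enumerate}[\rm(a)]
\item Let $\Omega$ be of class $C^{0,\omega}$, $f\in L^2(\Omega)$ and $g\in H^2(\R^d)$. There is $C=C(\Omega,\omega)$ such that, for all $s\in(0,1)$ and $f_s\in H^{-s}(\Omega)$,
\[
\norm{u_s-u}_{W^{s,2}(\R^d)}\leq C\Big(\frac{R_\omega(s)}{\sqrt s}\big(\norm f+\norm g_{H^2}\big)+\norm{f_s-f}_{H^{-s}(\Omega)}\Big).
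\]
\item If $d\geq3$, there are a bounded domain $\Omega$ of class $C^{0,\omega}$, a function $f\in L^\infty(\Omega)$ and $c>0$ such that, for $f_s=f$ and $g=0$,
\[
\norm{u_s-u}_{W^{s,2}(\R^d)}\geq c\,R_\omega(s)\qquad\text{for all }s\in[1/2,1).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Threshold for the linear rate]
Let $d\geq3$, $g=0$ and $f_s=f$. The error in $W^{s,2}(\R^d)$ is $O(1-s)$ for all domains of class $C^{0,\omega}$ and all bounded $f$ if and only if $\int_0^1\omega(r)|\log r|\dd r/r<\infty$. In particular, it is $O(1-s)$ on all H\"older domains.
\end{corollary}

\begin{remark}
If $\omega(r)=|\log r|^{-a}$ near zero, then as $s\uparrow1$
\[
R_\omega(s)\asymp\begin{cases}1-s,&a>2,\\(1-s)|\log(1-s)|^{1/2},&a=2,\\(1-s)^{a/2},&0<a<2.\end{cases}
\]
Thus $\sqrt{1-s}$ is the optimal rate for log-H\"older boundaries in dimension $d\geq3$. Since $R_\omega(s)^2\geq\frac12\omega(e^{-1/(1-s)})$, convergence on domains with continuous boundary can be arbitrarily slow.
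\end{remark}

On a general open set, the role of $\omega$ is played by a quantity which involves only the local problem. Extend $f\in L^2(\Omega)$ by zero, put $\Omega^r:=\Omega+B_r$, and let $u^r\in H_0^1(\Omega^r)$ solve $-\Delta u^r=f$ in $\Omega^r$. For $g=0$ the function $u$ is the $\E_1$-orthogonal projection of $u^r$ onto $V_1$. Therefore
\[
\sigma(r):=\norm{\nabla(u^r-u)}^2=\norm{\nabla u^r}^2-\norm{\nabla u}^2
\]
is non-decreasing in $r\in(0,1]$.

\begin{theorem}[Arbitrary open sets]\label{thm:general}
Let $f\in L^2(\Omega)$ and $g=0$. There is $C=C(\Omega)$ such that, for all $s\in(0,1)$ and $f_s\in H^{-s}(\Omega)$,
\[
\norm{u_s-u}_{W^{s,2}(\R^d)}\leq C\Big(R_\sigma(s)+\frac{1-s}{\sqrt s}\norm f+\norm{f_s-f}_{H^{-s}(\Omega)}\Big).
\]
\end{theorem}

Theorem~\ref{thm:omega}(b) is proved in Section~\ref{sec:slow}, and the other statements in Section~\ref{sec:proofs}.

\subsection{Outlook}

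We leave the following questions open.
\begin{itemize}
\item \textbf{Rough exterior values:} Without \eqref{eq:hardy} we assume $g\in H^2(\R^d)$. We do not characterize the individual open sets on which the linear rate holds for all $g\in H^1(\R^d)$.
\item \textbf{Weaker norms:} The lower bound in Theorem~\ref{thm:omega}(b) concerns the energy norm. The optimal $L^2$-rate on such domains may be faster.
\end{itemize}

\section{Weak setting: Consistency and stability}

Until the end of Section~\ref{sec:rates}, the constants $c,C>0$ may depend on $\Omega$, $t$ and $\omega$, but never on $s$. By Appendix~\ref{app:norm},
\begin{equation}\label{eq:symbol}
\E_s(w,\phi)=\kappa_s\int_{\R^d}|\xi|^{2s}\hat w\,\overline{\hat\phi}\dd\xi,
\end{equation}
where $s\mapsto\kappa_s$ is smooth on $(0,1]$, $\kappa_1=1$ and $c\leq\kappa_s\leq C/s$. We let $\beta$ be the derivative of $\kappa_s$ at $s=1$. The form $\B_s:=\E_1-\E_s$ has the symbol $b_s(\xi):=|\xi|^2-\kappa_s|\xi|^{2s}$. We also put
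\[
m_s(\xi):=\min\{1,\eps\log_+|\xi|\}.
\]

\subsection{Consistency of the symbols}

We begin with an upper and a lower bound for $b_s$.

\begin{proposition}\label{prop:symbol}
For $s\in[1/2,1)$ and with $C=C(d)$,
\begin{align}
|b_s(\xi)|&\leq C\eps\jap^2\log(2+|\xi|),\label{eq:bupper}\\
b_s(\xi)&\geq\tfrac12|\xi|^2m_s(\xi)-C\eps.\label{eq:blower}
\end{align}
Moreover, $b_s(\xi)/\eps\to|\xi|^2(\beta+2\log|\xi|)$ as $s\uparrow1$.
\end{proposition}

\begin{proof}
The bound \eqref{eq:bupper} and the limit follow from $b_s(\xi)=\int_s^1(\kappa_\tau'+2\kappa_\tau\log|\xi|)|\xi|^{2\tau}\dd\tau$. Choose $a=a(d)>0$ with $\kappa_s\leq e^{a\eps}$. If $\log|\xi|\geq a$, then
$b_s(\xi)\geq|\xi|^2(1-e^{-\eps\log|\xi|})\geq\frac12|\xi|^2m_s(\xi)$.
Otherwise both $|b_s(\xi)|$ and $|\xi|^2m_s(\xi)$ are at most $C\eps$.
\end{proof}

\subsection{Stability estimates}

The error is controlled by the residual
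\[
\Res_s(w):=\sup\big\{|\B_s(w,\phi)|:\phi\in C_c^\infty(\Omega),\ [\phi]_s\leq1\big\}.
\]
We shall use the uniform Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\norm\phi_{H^s}\leq C[\phi]_s\qquad\text{for }\phi\in V_s,\ s\in(0,1].
\end{equation}
To see it, note that $|\hat\phi|^2\leq|\Omega|\norm\phi^2$. Hence at least half of the mass of $|\hat\phi|^2$ lies outside a ball around the origin whose radius depends only on $\Omega$.

\begin{proposition}\label{prop:stab}
Let $s\in(0,1)$, $f,f_s\in H^{-s}(\Omega)$ and $g\in H^1(\R^d)$. Then
\begin{align}
\E_s(u_s-u,\phi)&=\B_s(u,\phi)+\langle f_s-f,\phi\rangle\qquad\text{for }\phi\in V_1,\label{eq:error}\\
\norm{u_s-u}_{W^{s,2}(\R^d)}&\leq C\big(\Res_s(u)+\norm{f_s-f}_{H^{-s}(\Omega)}\big),\label{eq:stab}\\
\Res_s(u)&\leq Cs^{-1/2}\big(\norm f_{H^{-s}(\Omega)}+\norm g_{H^1}\big).\label{eq:trivial}
\end{align}
\end{proposition}

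\begin{proof}
Subtracting the weak formulations gives \eqref{eq:error}. Since $u_s-u\in V_s$ and $C_c^\infty(\Omega)$ is dense in $V_s$, this and \eqref{eq:poincare} give \eqref{eq:stab}. For \eqref{eq:trivial} write $\B_s(u,\phi)=\langle f,\phi\rangle-\E_s(u,\phi)$. Then use $[u]_s\leq Cs^{-1/2}\norm u_{H^1}$ and the energy estimate for \eqref{eq:ld}.
\end{proof}

\section{Smoothing operators and tail bounds}

We use two smoothing procedures. The first acts at the scale $\delta(x)$ and transfers Hardy's inequality to the fractional energy. The second acts at the scale $e^{-1/\eps}$ and needs no assumption on $\Omega$.

\subsection{Smoothing at the distance to the boundary}

The proof below combines the weighted self-improvement of Hardy's inequality (cf.\ \cite{KZ}) with the following Poincar\'e inequality from \cite{BBM02,Pon}. For every ball $B$ of radius $r$ and $s\in[1/2,1)$,
\begin{equation}\label{eq:BBM}
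\int_B|\phi-(\phi)_B|^2\dd x\leq C(d)(1-s)r^{2s}\int_B\int_B\frac{|\phi(x)-\phi(y)|^2}{|x-y|^{d+2s}}\dd y\dd x.
\end{equation}

\begin{proposition}\label{prop:hardy}
Assume \eqref{eq:hardy} and $\eps\leq\min\{1/2,1/(2C_H)\}$. Then $\norm{\delta^{-s}\phi}_{L^2(\Omega)}\leq C[\phi]_s$ for all $\phi\in V_s$.
\end{proposition}

\begin{proof}
By density we may assume $\phi\in C_c^\infty(\Omega)$. Take a Whitney cover of $\Omega$ by balls $B_i=B_{r_i}(x_i)$ with $r_i=\delta(x_i)/20$, such that the balls $6B_i$ have bounded overlap. Take a partition of unity $\zeta_i\in C_c^\infty(2B_i)$ with $|\nabla\zeta_i|\leq C/r_i$, and put $P\phi:=\sum_j(\phi)_{2B_j}\zeta_j\in C_c^\infty(\Omega)$.

If $2B_j$ meets $B_i$, then $\frac{19}{22}r_i\leq r_j\leq\frac76r_i$ and $2B_j\subset6B_i$. Hence on $B_i$
\[
|P\phi-(\phi)_{6B_i}|+r_i|\nabla P\phi|\leq C\big(|\phi-(\phi)_{6B_i}|\big)_{6B_i}.
\]
Applying \eqref{eq:BBM} on $6B_i$ and summing over $i$, we obtain
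\[
\norm{\delta^{-s}(\phi-P\phi)}+\norm{\delta^\eps\nabla P\phi}\leq C[\phi]_s.
\]
Next, \eqref{eq:hardy} for the Lipschitz function $\delta^\eps P\phi$ gives
\[
\norm{\delta^{-s}P\phi}\leq C_H\norm{\delta^\eps\nabla P\phi}+C_H\eps\norm{\delta^{-s}P\phi}.
\]
The last term can be absorbed, and the claim follows.
\end{proof}

\subsection{Smoothing at an exponentially small scale}

Fix an even $\rho\in C_c^\infty(B_1)$ with integral one. Put $r:=e^{-1/\eps}$ and $I_s\phi:=r^{-d}\rho(\cdot/r)*\phi$. Like the mollifier of \cite{BdT}, this operator maps $H^s$ into $H^1$ uniformly in $s$. However, it enlarges supports only by $r$.

\begin{proposition}\label{prop:moll}
For $s\in[1/2,1)$, $\phi\in C_c^\infty(\R^d)$ and $w\in H^1(\R^d)$ we have
\begin{gather*}
\norm{\phi-I_s\phi}\leq C\eps\norm\phi_{H^s},\qquad\norm{\nabla I_s\phi}\leq C\norm\phi_{H^s},\\
|\E_1(w,I_s\phi)-\E_s(w,\phi)|\leq C\big(\eps\norm w_{H^1}+\norm{m_s|\xi|\hat w}\big)\norm\phi_{H^s}.
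\end{gather*}
\end{proposition}

\begin{proof}
The symbol $q$ of $I_s$ satisfies
\[
|1-q(\xi)|\leq C\min\{1,r|\xi|\},\qquad|q(\xi)|\leq C\min\{1,(r|\xi|)^{-1}\}\leq C(r|\xi|)^{-\eps}=Ce|\xi|^{-\eps}.
\]
Since $\min\{1,r|\xi|\}\leq\sqrt{r|\xi|}$ and $\sqrt r\leq C\eps$, the first two estimates follow. For the third it suffices to show
\[
\big||\xi|^2q(\xi)-\kappa_s|\xi|^{2s}\big|\leq C(\eps+m_s(\xi))\jap^{1+s}.
\]
If $|\xi|\geq1/r$, then $m_s(\xi)=1$ and both terms on the left are at most $C|\xi|^{1+s}$. If $|\xi|\leq1/r$, then $\jap^\eps\leq C$. Also $r|\xi|\leq\eps\log(2+|\xi|)$, because $x/\log(2+x)$ is increasing. The left side is at most $|b_s(\xi)|+Cr|\xi|^3$, so \eqref{eq:bupper} concludes the proof.
\end{proof}

\subsection{Tail bounds for harmonic functions}

The next estimate is the reason why Theorem~\ref{thm:main} needs nothing beyond $g\in H^1(\R^d)$.

\begin{proposition}[Tail bounds]\label{prop:tail}
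Let $h\in H^1(\R^d)$ be harmonic in $\Omega$. For $s\in[3/4,1]$ and $x\in\Omega$ put
\[
F_s(x):=\frac{4d}{|\partial B_1|}\,\delta(x)^s\int_{|z|>\delta(x)}\frac{h(x+z)-h(x)}{|z|^{d+2s}}\dd z.
\]
Then $\norm{F_s}_{L^2(\Omega)}\leq C\norm{\nabla h}$, and $F_s\to F_1$ in $L^2(\Omega)$ as $s\uparrow1$. For $s<1$ and $\phi\in C_c^\infty(\Omega)$,
\[
\B_s(h,\phi)=\eps\int_\Omega F_s\,\delta^{-s}\phi\dd x.
\]
\end{proposition}

\begin{proof}
We have $\E_1(h,\phi)=0$ and, by symmetry,
\[
\E_s(h,\phi)=\lim_{\eta\downarrow0}4C_{s,d}\int_\Omega\phi(x)\int_{|z|>\eta}\frac{h(x)-h(x+z)}{|z|^{d+2s}}\dd z\dd x.
\]
By the mean value property, the region $\eta<|z|<\delta(x)$ does not contribute. This proves the identity.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For a.e.\ $x$ and all $\varrho>0$,
\[
\big(|h-h(x)|\big)_{B_\varrho(x)}\leq\varrho\int_0^1\big(|\nabla h|\big)_{B_{\lambda\varrho}(x)}\dd\lambda\leq\varrho\,\mathcal M|\nabla h|(x).
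\]
Summing over the radii $\varrho=2^j\delta(x)$, $j\geq1$, and using $2s-1\geq1/2$, we get $|F_s|\leq C\delta^{1-s}\mathcal M|\nabla h|\leq C\mathcal M|\nabla h|$. The maximal theorem and dominated convergence give the remaining claims.
\end{proof}

\section{Convergence rates}\label{sec:rates}

We first relate the function $\sigma$ to the regularity of $u$ and of $\partial\Omega$. Then we prove the upper bounds and the expansion.

\subsection{Boundary perturbations}

In this subsection $g=0$ and $f\in L^2(\Omega)$. Both lemmas use the translation method of Savar\'e \cite{Sav}. Domain perturbation estimates like Lemma~\ref{lem:sigma} are due to Savar\'e and Schimperna \cite{SS} for Lipschitz domains; see Stepin and Tsylin \cite{ST} for the classes $C^{0,\omega}$. We include the short proofs.

\begin{lemma}\label{lem:freq}
For $r\in(0,1]$ we have $\int_{|\xi|\geq1/r}|\xi|^2|\hat u|^2\dd\xi\leq C(\sigma(r)+r\norm f^2)$.
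\end{lemma}

\begin{proof}
For $|y|<r$ the translate $u(\cdot+y)$ lies in $H_0^1(\Omega^r)$. Using the equations for $u^r$ and $u$, we find
\[
\norm{\nabla(u(\cdot+y)-u^r)}^2=\sigma(r)+2\int_\Omega f\,(u-u(\cdot+y))\dd x\leq\sigma(r)+Cr\norm f^2.
\]
Hence $\norm{\nabla(u(\cdot+y)-u)}^2\leq4\sigma(r)+Cr\norm f^2$. Now average over $y\in B_r$. The mean of $|e^{iy\cdot\xi}-1|^2$ is at least $c$ when $|\xi|\geq1/r$.
\end{proof}

\begin{lemma}\label{lem:sigma}
If $\Omega$ is of class $C^{0,\omega}$, then $\sigma(r)\leq C\omega(r)\norm f^2$ for $r\in(0,1]$.
\end{lemma}

\begin{proof}
Write $w:=u^r$. Since $\norm{\nabla w}\leq C\norm f$, we may assume that $r$ is small. Take finitely many $0\leq\zeta_j\in C_c^\infty(\R^d)$ with $\sum_j\zeta_j\leq1$ and equality near $\overline\Omega$. Each $\zeta_j$ is supported either in $\Omega$, in which case we put $n_j:=0$, or in a boundary chart with vertical unit vector $n_j$. Let $\lambda:=A\omega(r)+2r$, so that $\lambda\leq C\omega(r)$ by concavity.

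If $x\in\supp\zeta_j$ and $x-\lambda n_j\in\overline{\Omega^r}$, then $x\in\Omega$. Indeed, in a boundary chart there is $y\in\overline\Omega$ with $|x-\lambda n_j-y|\leq r$, and so $x_d\geq\gamma(y')+\lambda-r>\gamma(x')$. Therefore
\[
\tilde w:=\sum_j\zeta_jw_j\in V_1,\qquad\text{where }w_j:=w(\cdot-\lambda n_j).
\]
We have $\norm{w_j-w}\leq\lambda\norm{\nabla w}$, and $\nabla\tilde w=\sum_j\zeta_j\nabla w_j+\sum_j(w_j-w)\nabla\zeta_j$ in $\Omega$. By convexity,
\[
\Big\Vert\sum_j\zeta_j\nabla w_j\Big\Vert^2\leq\sum_j\int\zeta_j(\cdot+\lambda n_j)|\nabla w|^2\dd x\leq(1+C\lambda)\norm{\nabla w}^2.
\]
Thus the energy $J(\phi):=\frac12\norm{\nabla\phi}^2-\int_\Omega f\phi\dd x$ satisfies $J(u)\leq J(\tilde w)\leq J(w)+C\lambda\norm f^2$. Finally, $\sigma(r)=2(J(u)-J(w))$.
\end{proof}

\subsection{Proofs of the upper bounds and of the expansion}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
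Put $\tau:=(1+t)/2$ and $s_0:=\max\{3/4,\tau,1-1/(2C_H)\}$. For $s\leq s_0$ the claim follows from \eqref{eq:stab} and \eqref{eq:trivial}. So let $s>s_0$.

Extend $f$ to a compactly supported element of $H^{-t}(\R^d)$, take its Newtonian potential, and multiply by a cut-off function equal to one near $\overline\Omega$. This gives $p\in H^{2-t}(\R^d)$ with $-\Delta p=f$ in $\Omega$ and $\norm p_{H^{2-t}}\leq C\norm f_{H^{-t}(\Omega)}$. Define $G_s$ by $\hat G_s:=\eps^{-1}b_s\hat p$. By Proposition~\ref{prop:symbol}, $\norm{G_s}_{H^{-\tau}}\leq C\norm p_{H^{2-t}}$, and $G_s$ converges in $H^{-\tau}(\R^d)$ to some $G_1$.

The function $h:=u-p$ is harmonic in $\Omega$, and $\norm h_{H^1}\leq C(\norm f_{H^{-t}(\Omega)}+\norm g_{H^1})$. Proposition~\ref{prop:tail} yields
\begin{equation}\label{eq:rep}
\eps^{-1}\B_s(u,\phi)=\langle G_s,\phi\rangle+\int_\Omega F_s\,\delta^{-s}\phi\dd x=:L_s(\phi)\qquad\text{for }\phi\in C_c^\infty(\Omega).
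\end{equation}
By \eqref{eq:poincare} and Proposition~\ref{prop:hardy}, $\Res_s(u)\leq C\eps(\norm f_{H^{-t}(\Omega)}+\norm g_{H^1})$. Now apply \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\textbf{Step 1: The expansion.} Define $L_1$ as in \eqref{eq:rep}, using $G_1$ and $F_1$. It is bounded on $V_1$ by \eqref{eq:hardy}. Letting $s\uparrow1$ in \eqref{eq:rep} shows that $L_1=Q(u,\cdot)$ on $C_c^\infty(\Omega)$. So $v$ exists and is unique.

Put $w_s:=(u_s-u)/\eps$. By \eqref{eq:error} and density, $\E_s(w_s,\cdot)=L_s$ on $V_s$. The norms $\norm{w_s}_{H^s}$ and $\norm{\delta^{-s}w_s}_{L^2(\Omega)}$ stay bounded as $s\uparrow1$. Every sequence $s\uparrow1$ therefore has a subsequence along which $w_s\to w$ strongly in $L^2$ and weakly in $H^\tau$, and $\delta^{-s}w_s\rightharpoonup w/\delta$ in $L^2(\Omega)$. Fatou's lemma in \eqref{eq:symbol} gives $w\in H^1(\R^d)$. Since $w=0$ a.e.\ outside $\Omega$ and $w/\delta\in L^2(\Omega)$, the functions $w\min\{1,(n\delta-1)_+\}$ converge to $w$ in $H^1$. Thus $w\in V_1$.

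Passing to the limit in $\E_s(w_s,\phi)=L_s(\phi)$ for $\phi\in C_c^\infty(\Omega)$ shows that $w=v$, so the whole family converges. As $G_s$ and $F_s$ converge strongly, both $L_s(w_s)$ and $L_s(v)$ tend to $L_1(v)=\norm{\nabla v}^2$. So does $[v]_s^2$. Hence
\[
[w_s-v]_s^2=L_s(w_s)-2L_s(v)+[v]_s^2\to0,
\]
which proves (a).

\medskip
\textbf{Step 2: If $v=0$, the normal derivative of $u$ vanishes.} We are now in the setting of (b). By a theorem of Ne\v cas \cite[Theorem~4.24]{McL}, a function in $H_0^1$ of a Lipschitz domain with Laplacian in $L^2$ has its normal derivative in $L^2(\partial\Omega)$. Put $q:=-\partial_\nu u$.

Let $\Lambda$ be the operator with symbol $\beta+2\log|\xi|$. For $\phi\in C_c^\infty(\R^d)$, the function $\Lambda\phi$ belongs to every space $H^k$. By \cite[Theorem~1.1]{CW},
\[
\Lambda\phi(x)=-\frac{\Gamma(d/2)}{\pi^{d/2}}\int\frac{\phi(y)}{|x-y|^d}\dd y\qquad\text{for }x\notin\supp\phi.
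\]
Assume $v=0$. Since $Q(u,\phi)=\E_1(u,\Lambda\phi)$, Green's formula gives
\begin{equation}\label{eq:green}
\int_{\partial\Omega}q\,\Lambda\phi\dd\mathcal H^{d-1}=\int_\Omega f\,\Lambda\phi\dd x\qquad\text{for }\phi\in C_c^\infty(\Omega).
\end{equation}
The upper $(d-1)$-density of a finite measure is finite $\mathcal H^{d-1}$-almost everywhere. So $\mathcal H^{d-1}$-a.e.\ $z\in\partial\Omega$ is a Lebesgue point of $q$ and satisfies $\sup_{\varrho>0}\varrho^{1-d}\int_{B_\varrho(z)}f^2\dd x<\infty$. Fix such a point, and let the constants depend on $z$ and $f$. Then $\int_{B_\varrho(z)}|f|\dd x\leq C\varrho^{d-1/2}$ for all $\varrho>0$.

By the interior cone property there is a non-zero $0\leq\phi\in C_c^\infty(\R^d)$ such that $\phi_\varrho:=\phi((\cdot-z)/\varrho)$ is supported in $\Omega$ for all small $\varrho$. Scaling gives $\Lambda\phi_\varrho=(\Lambda\phi)_\varrho+2|\log\varrho|\phi_\varrho$. With $k_\varrho(x):=(1+|x-z|/\varrho)^{-d}$ we obtain
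\[
|\Lambda\phi_\varrho|\leq C|\log\varrho|\,k_\varrho\ \text{ in }\Omega,\qquad ck_\varrho\leq-\Lambda\phi_\varrho\leq Ck_\varrho\ \text{ on }\partial\Omega.
\]
Insert $\phi_\varrho$ into \eqref{eq:green} and split the integrals into dyadic annuli around $z$. This yields
\begin{align*}
c|q(z)|\varrho^{d-1}&\leq\int_{\partial\Omega}|q-q(z)|k_\varrho\dd\mathcal H^{d-1}+|\log\varrho|\int_\Omega|f|k_\varrho\dd x\\
&=o(\varrho^{d-1})+O(\varrho^{d-1/2}|\log\varrho|).
\end{align*}
Hence $q(z)=0$.

\medskip
\textbf{Step 3: A Pohozaev argument.} By Step 2, $\Delta u\in L^2(\R^d)$, so $u\in H^2(\R^d)$ and $x\cdot\nabla u\in V_1$. The form $Q$ is continuous on $H^2\times H^1$, so $Q(u,\cdot)$ vanishes on $V_1$. In particular $Q(u,u)=Q(u,x\cdot\nabla u)=0$. For $u^{(\lambda)}:=u(\lambda\,\cdot)$, scaling then gives
\[
Q(u^{(\lambda)}+u,u^{(\lambda)}-u)=Q(u^{(\lambda)},u^{(\lambda)})=2\lambda^{2-d}\log\lambda\,\norm{\nabla u}^2.
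\]
As $\lambda\to1$, we have $u^{(\lambda)}\to u$ in $H^2$ and $(u^{(\lambda)}-u)/(\lambda-1)\to x\cdot\nabla u$ in $H^1$. Dividing by $\lambda-1$ we conclude that $\norm{\nabla u}^2=Q(u,x\cdot\nabla u)=0$. Thus $v=0$ forces $f=0$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:general} and~\ref{thm:omega}(a)]
By \eqref{eq:stab} it suffices to bound $\Res_s(u)$. By \eqref{eq:trivial} and $R_\omega(s)\geq c\eps$, we may assume $s\geq1/2$.

First let $g=0$, $r:=e^{-1/\eps}$ and $\phi\in C_c^\infty(\Omega)$. Since $I_s\phi\in C_c^\infty(\Omega^r)$, the equations for $u$ and $u^r$ give
\[
\B_s(u,\phi)=\int_\Omega f(\phi-I_s\phi)\dd x+\E_1(u^r-u,I_s\phi)+\big(\E_1(u,I_s\phi)-\E_s(u,\phi)\big).
\]
By Proposition~\ref{prop:moll},
\[
\Res_s(u)\leq C\big(\eps\norm f+\sigma(r)^{1/2}+\norm{m_s|\xi|\hat u}\big).
\]
Monotonicity of $\sigma$ gives $\sigma(r)\leq2R_\sigma(s)^2$. By Fubini's theorem and Lemma~\ref{lem:freq},
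\[
\norm{m_s|\xi|\hat u}^2=2\eps^2\int_0^{1/\eps}\tau\int_{|\xi|\geq e^\tau}|\xi|^2|\hat u|^2\dd\xi\dd\tau\leq C\big(R_\sigma(s)^2+\eps^2\norm f^2\big).
\]
Hence $\Res_s(u)\leq C(R_\sigma(s)+\eps\norm f)$, which proves Theorem~\ref{thm:general}.

For Theorem~\ref{thm:omega}(a), apply this bound and Lemma~\ref{lem:sigma} to $u-g$, whose right hand side is $f+\Delta g\in L^2(\Omega)$. It remains to note that $\Res_s(g)\leq C\eps\norm g_{H^2}$ by \eqref{eq:bupper}.
\end{proof}

\section{Domains with slow convergence}\label{sec:slow}

This section proves Theorem~\ref{thm:omega}(b). We assume $d\geq3$, and constants depend only on $d$ unless we say otherwise. By \eqref{eq:blower}, $\B_s$ is large on high frequencies. We therefore look for a solution which has energy of order $\omega(r)$ at frequencies above a power of $1/r$, for many scales $r$ at once.

\subsection{A periodic model}

Let $\T:=\R^{d-1}/\mathbb Z^{d-1}$, identified with $[-\frac12,\frac12)^{d-1}$. For a continuous $\gamma:\T\to\R$, let $X_\gamma$ be the space of all $\phi\in H^1_{\rm loc}(\T\times\R)$ with $\nabla\phi\in L^2$ which vanish a.e.\ below the graph of $\gamma$. It is a Hilbert space with norm $\norm{\nabla\phi}$. For $b>\max\gamma$, let $U_\gamma$ be the unique element of $(x_d-b)_++X_\gamma$ which is harmonic above the graph. It does not depend on $b$, and $U_0=(x_d)_+$. The following standard facts are verified in Appendix~\ref{app:model}.

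\begin{lemma}\label{lem:model}
Let $\gamma\leq\tilde\gamma\leq\gamma+t$ be continuous, with a constant $t\geq0$.
\begin{enumerate}[\rm(a)]
\item We have $0\leq U_{\tilde\gamma}\leq U_\gamma$. If $\gamma$ is $L$-Lipschitz, then $U_\gamma(x+y)\geq U_\gamma(x)$ whenever $y_d\geq L|y'|$.
\item We have $\norm{\nabla(U_\gamma-U_{\tilde\gamma})}^2\leq t$, with equality if $\tilde\gamma=\gamma+t$.
\item If $\gamma$ and $\tilde\gamma$ are Lipschitz, then $\mu_{\tilde\gamma}:=\Delta U_{\tilde\gamma}$ is a probability measure on the graph of $\tilde\gamma$, and $\int\phi\dd\mu_{\tilde\gamma}=\int\nabla(U_\gamma-U_{\tilde\gamma})\cdot\nabla\phi\dd x$ for all continuous $\phi\in X_\gamma$. In particular,
\[
\int U_\gamma\dd\mu_{\tilde\gamma}=\norm{\nabla(U_\gamma-U_{\tilde\gamma})}^2,\qquad\int U_\gamma(z+te_d)\dd\mu_\gamma(z)=t.
\]
\end{enumerate}
\end{lemma}

\subsection{Boundary modifications}

We now add one generation of needles of height comparable to $\ell$ and radius comparable to $r$. The function $\psi$ below will detect the high frequencies which they create. It is essential that $c_1$ and $C_1$ do not depend on $L$.

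\begin{lemma}\label{lem:needles}
There are $c_1,C_1>0$, depending only on $d$, with the following property. Let $K=[-a,a]^{d-1}$ with $\frac18\leq a\leq\frac14$. Let $L\geq1$, and let $\gamma:\T\to[0,1]$ be $L$-Lipschitz and zero outside $K$. Assume $0<L\sqrt r\leq\ell\leq1/100$. Then there are Lipschitz functions $\tilde\gamma$ on $\T$ and $\psi$ on $\T\times\R$ such that:
\begin{enumerate}[\rm(a)]
\item $0\leq\tilde\gamma-\gamma\leq3\ell$, $\Lip(\tilde\gamma-\gamma)\leq3\ell/r$, and $\tilde\gamma=0$ outside $[-a-2r,a+2r]^{d-1}$;
\item $\supp\psi\subset\{\dist(x',K)\leq\ell,\ |x_d-\gamma(x')|\leq6\ell\}$ and $\norm{\nabla\psi}^2+r^{-1}\norm\psi^2\leq C_1\ell$;
\item $-\int\nabla U_{\tilde\gamma}\cdot\nabla\psi\dd x\geq c_1\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U:=U_\gamma$ and $\mu:=\mu_\gamma$, and let $\norm\cdot_*$ be the norm of the dual of $X_\gamma$. Note that $r\leq\ell^2$ and $Lr\leq\ell/100$. Put $c_r:=r^{d-3}$ if $d\geq4$ and $c_r:=1/|\log r|$ if $d=3$.

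\medskip
\textbf{Step 1: A single needle.} Let $\Sigma$ be the part of the graph of $\gamma$ over $K$. The rest of the graph is flat, and $0\leq U\leq(x_d)_+$. So on that part $\mu$ has density at most one and $U(z+te_d)\leq t$. With $k:=4^{1-d}\leq|K|$, Lemma~\ref{lem:model}(c) gives
\begin{equation}\label{eq:mass}
\mu(\Sigma)\geq k,\qquad\int_\Sigma U(z+te_d)\dd\mu(z)\geq kt.
\end{equation}
For $z\in\Sigma$ let $\nu_z$ be the uniform probability measure on the cylinder $z+Z$, where $Z:=\{|y'|<r,\ \ell<y_d<2\ell\}$. For $\varphi\in H^1(\T)$, differentiating the mean over a ball with respect to its radius gives
\[
|(\varphi)_{B_r(z')}-(\varphi)_{B_{1/4}(z')}|\leq C\int_{B_{1/4}(z')}\frac{|\nabla\varphi|\dd x'}{\max\{r,|x'-z'|\}^{d-2}}\leq Cc_r^{-1/2}\norm{\nabla\varphi}_{L^2(\T)}.
\]
Apply this on horizontal slices and average over the height of the cylinder. Since $\norm\phi_{H^1(\T\times(0,2))}\leq C\norm{\nabla\phi}$ for $\phi\in X_\gamma$, we get
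\begin{equation}\label{eq:self}
\norm{\nu_z}_*^2\leq\frac C{\ell c_r}.
\end{equation}
Next let $\bar\nu:=\int_\Sigma\nu_z\dd\mu(z)$. For continuous $\phi\in X_\gamma$ and $y\in Z$ we have $|\phi|(\cdot+y)\in X_{\gamma-3\ell}$. By Lemma~\ref{lem:model}(b) and (c), this implies $\int|\phi|(z+y)\dd\mu(z)\leq\sqrt{3\ell}\,\norm{\nabla\phi}$. Also $U(z+y)\geq U(z+\frac\ell2e_d)$ for $y\in Z$, by Lemma~\ref{lem:model}(a). Together with \eqref{eq:mass} we obtain
\begin{equation}\label{eq:mean}
\norm{\bar\nu}_*^2\leq3\ell,\qquad\int U\dd\bar\nu\geq k\ell/2.
\end{equation}

\medskip
\textbf{Step 2: Random placement.} Put
\[
W(z):=\ell+U(z+4\ell e_d),\qquad M:=\int_\Sigma\frac{\dd\mu}W,\qquad N:=\Big\lceil\frac M{\ell c_r}\Big\rceil.
\]
We have $\int W\dd\mu=5\ell$. So $M\geq k^2/(5\ell)$ by the Cauchy--Schwarz inequality, and hence $N\leq CM/(\ell c_r)$. Choose $z^1,\dots,z^N\in\Sigma$ independently with law $(MW)^{-1}\mu|_\Sigma$, and set
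\[
\nu:=\frac MN\sum_{i=1}^NW(z^i)\nu_{z^i},\qquad S:=\ell c_r\sum_{i=1}^NW(z^i)^2.
\]
Then $\mathbb E\nu=\bar\nu$ and $\mathbb E\,W(z^i)^2\leq5\ell/M$. Hence $\mathbb ES\leq C\ell$. By independence, \eqref{eq:self} and \eqref{eq:mean},
\[
\mathbb E\norm\nu_*^2\leq\norm{\bar\nu}_*^2+\frac{M^2}N\cdot\frac{5\ell}M\cdot\frac C{\ell c_r}\leq C\ell.
\]
For a small $\vartheta=\vartheta(d)>0$, the expectation of $\int U\dd\nu-\vartheta\norm\nu_*^2-\vartheta S$ is therefore at least $k\ell/4$. We fix points $z^i$ for which
\begin{equation}\label{eq:good}
\int U\dd\nu\geq k\ell/4+\vartheta\norm\nu_*^2+\vartheta S.
\end{equation}
Define
\[
\tilde\gamma(x'):=\gamma(x')+3\ell\max_i\min\big\{1,(2-|x'-(z^i)'|/r)_+\big\}.
\]
Then (a) holds, and all cylinders $z^i+Z$ lie below the graph of $\tilde\gamma$. Thus $w:=U-U_{\tilde\gamma}\in X_\gamma$ equals $U$ on these cylinders, so that
\[
\int U\dd\nu=\int w\dd\nu\leq\frac1{4\vartheta}\norm{\nabla w}^2+\vartheta\norm\nu_*^2.
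\]
Combining this with \eqref{eq:good} and Lemma~\ref{lem:model}(b), we find
\begin{equation}\label{eq:drop}
\vartheta k\ell+4\vartheta^2S\leq\norm{\nabla w}^2\leq3\ell.
\end{equation}
In particular $S\leq C\ell$.

\medskip
\textbf{Step 3: The function $\psi$.} There is a Lipschitz function $\zeta:\R^{d-1}\to[0,1]$ which equals one on $B_{2r}$, vanishes outside $B_{\sqrt r}$, and has $\int|\nabla\zeta|^2\leq Cc_r$. For $d\geq4$ interpolate linearly between the radii $2r$ and $4r$. For $d=3$ interpolate logarithmically between $2r$ and $\sqrt r$. Poincar\'e's inequality gives $\int\zeta^2\leq Crc_r$. Set
\[
\psi(x):=\max_i\,W(z^i)\,\zeta(x'-(z^i)')\min\big\{1,(5-|x_d-z^i_d|/\ell)_+\big\}.
\]
Its support is as claimed, because $L\sqrt r\leq\ell$. Bounding the maximum by the sum and using $r\leq\ell^2$, we get $\norm\psi^2\leq CrS$ and $\norm{\nabla\psi}^2\leq CS$. This proves (b).

We claim that $\psi\geq U$ at every point $x$ of the graph of $\tilde\gamma$. If $\tilde\gamma(x')=\gamma(x')$, then $U(x)=0$. Otherwise there is $i$ with $|x'-(z^i)'|<2r$ and $|x_d-z_d^i|\leq3\ell+2Lr$. Then $\psi(x)\geq W(z^i)\geq U(x)$ by Lemma~\ref{lem:model}(a). This proves the claim. By Lemma~\ref{lem:model}(c) and \eqref{eq:drop},
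\[
-\int\nabla U_{\tilde\gamma}\cdot\nabla\psi\dd x=\int\psi\dd\mu_{\tilde\gamma}\geq\int U\dd\mu_{\tilde\gamma}=\norm{\nabla w}^2\geq\vartheta k\ell.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:omega}(b)]
\textbf{Step 1: The scales.} Fix $\theta\in(0,\frac12]$ with $6\theta C_1\leq c_1^2/4$. Let $\ell_*\leq1/100$ be a small dimensional constant, to be fixed in Step 4. Put $r_j:=\exp(-4^j)$. Choose $j_0$ so large that
\[
\omega(r_{j_0})\leq\ell_*,\qquad\sum_{j\geq j_0}r_j\leq\frac1{16},\qquad r_j^{1/4}\leq64^{-j}\leq\ell_*\quad\text{for }j\geq j_0.
\]
Let $\ell_{j_0}:=\ell_*$. For $j>j_0$ let $\ell_j$ be the largest of the numbers $\theta\ell_*,\theta^2\ell_*,\dots$ which does not exceed $\omega(r_j)$. Then $\ell_j$ is non-increasing, tends to zero, and satisfies $\theta\omega(r_j)\leq\ell_j\leq C_\omega\,\omega(r_j)$. Here and below $C_\omega$ may depend on $\omega$. Define
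\[
\mathcal J:=\{j\geq j_0:\ \ell_{j+1}<\ell_j,\ \ell_j\geq64^{-j}\},\qquad a_j:=\min\{1,4^j\eps\}.
\]
Then $j_0\in\mathcal J$, and $\ell_j\leq\theta\ell_i$ whenever $i<j$ and $i\in\mathcal J$. We claim that
\begin{equation}\label{eq:discrete}
R_\omega(s)^2\leq C_\omega\sum_{j\in\mathcal J}a_j^2\ell_j.
\end{equation}
Splitting the integral in $R_\omega$ at the points $4^j$ gives
\[
R_\omega(s)^2\leq C_\omega\eps^2+C\sum_{j\geq j_0,\ 4^j\eps\leq1}(4^j\eps)^2\ell_j.
\]
The terms with $\ell_j<64^{-j}$ sum to at most $C\eps^2$. For any other $j$, the last index $i\geq j$ with $\ell_i=\ell_j$ belongs to $\mathcal J$. The terms which lead to a given $i$ sum to at most $2a_i^2\ell_i$. Since $\eps\leq a_{j_0}$, we obtain \eqref{eq:discrete}.

\medskip
\textbf{Step 2: The domain.} Start with the zero function and $a=1/8$. Run through $j\in\mathcal J$ in increasing order, and apply Lemma~\ref{lem:needles} with $\ell=\ell_j$, $r=r_j$ and $L=r_j^{-1/4}$. This is allowed: $a$ never exceeds $1/4$, we have $L\sqrt{r_j}=r_j^{1/4}\leq\ell_j$, and the Lipschitz constant before step $j$ is at most
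\begin{equation}\label{eq:lip}
\sum_{i\in\mathcal J,\ i<j}\frac{3\ell_i}{r_i}\leq\frac1{r_{j-1}}=r_j^{-1/4}\leq\frac{\ell_j}{r_j}.
\end{equation}
Call the resulting functions $\gamma_j$ and $\psi_j$, and let $\gamma:=\sup_j\gamma_j$. Then $0\leq\gamma\leq6\ell_*$, $0\leq\gamma-\gamma_j\leq6\theta\ell_j$, and $\gamma=0$ outside $[-\frac14,\frac14]^{d-1}$. For $\varrho:=|x'-y'|>0$,
\[
|\gamma(x')-\gamma(y')|\leq3\sum_{j\in\mathcal J}\ell_j\min\{1,\varrho/r_j\}\leq C_\omega\,\omega(\varrho).
\]
Indeed, the terms with $r_j\leq\varrho$ sum to at most twice the first of them. By \eqref{eq:lip}, the terms with $r_j>\varrho$ sum to at most twice the last of them. Each single term is at most $C_\omega\omega(\varrho)$, because $\omega(r)$ is non-decreasing and $\omega(r)/r$ is non-increasing. Therefore
\[
\Omega:=\big\{x\in\R^d:\ x'\in(-\tfrac12,\tfrac12)^{d-1},\ \gamma(x')<x_d<1\big\}
\]
is a domain of class $C^{0,\omega}$. By Lemma~\ref{lem:model}(b) and the choice of $\theta$, the later generations do not destroy property (c) of Lemma~\ref{lem:needles}:
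\begin{equation}\label{eq:witness}
-\int\nabla U_\gamma\cdot\nabla\psi_j\dd x\geq c_1\ell_j-\sqrt{6\theta\ell_j}\sqrt{C_1\ell_j}\geq\frac{c_1}2\ell_j\qquad\text{for }j\in\mathcal J.
\end{equation}

\medskip
\textbf{Step 3: The solution and the test functions.} Fix $\chi\in C_c^\infty((-\frac12,\frac12)^d)$ with $\chi=1$ on $[-\frac13,\frac13]^d$. This cube contains the supports of all $\psi_j$. The function $u:=\chi U_\gamma$ belongs to $V_1$ and solves \eqref{eq:ld} with $g=0$ and
\[
f:=-2\nabla\chi\cdot\nabla U_\gamma-U_\gamma\Delta\chi.
\]
The odd reflection of $U_\gamma|_{\{x_d>0\}}$ is harmonic in $\T\times\R$ outside $[-\frac14,\frac14]^d$, and its absolute value is at most $|x_d|$. Interior gradient estimates give $\norm f_{L^\infty(\Omega)}\leq C$, and so $\norm{\nabla u}\leq C$.

Let $T_tu:=u(\cdot-te_d)$, which lies in $V_1$ for $0\leq t\leq\frac12$. On this interval $\Psi(t):=\E_1(u,T_tu)=\int_\Omega f\,T_tu\dd x$ is Lipschitz with constant $\norm f\norm{\nabla u}\leq C$. For $t'\leq t$ it follows that
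\[
\E_1(u-T_tu,u-T_{t'}u)=\Psi(0)-\Psi(t')+\Psi(t-t')-\Psi(t)\leq Ct'.
\]
So the functions $v_j:=u-T_{6\ell_j}u\in V_1$ satisfy
\begin{equation}\label{eq:orth}
\E_1(v_i,v_j)\leq C\min\{\ell_i,\ell_j\},\qquad\norm{v_j}\leq C\ell_j.
\end{equation}

\medskip
\textbf{Step 4: High frequencies.} Let $j\in\mathcal J$. The function $T_{6\ell_j}u$ vanishes a.e.\ on $\{x_d\leq\gamma(x')+6\ell_j\}$, and this set contains $\supp\psi_j$. So \eqref{eq:witness} gives $|\E_1(v_j,\psi_j)|\geq c_1\ell_j/2$. Put
\[
E_j:=\int_{|\xi|>r_j^{-1/4}}|\xi|^2|\hat v_j|^2\dd\xi.
\]
Splitting $\E_1(v_j,\psi_j)$ at the frequency $r_j^{-1/4}$ and using $r_j^{1/4}\leq\ell_j$, we get
\[
\frac{c_1}2\ell_j\leq r_j^{-1/4}\norm{\nabla v_j}\norm{\psi_j}+E_j^{1/2}\norm{\nabla\psi_j}\leq C\ell_j^2+C(E_j\ell_j)^{1/2}.
\]
If $\ell_*$ is small, then $E_j\geq c\ell_j$. For $|\xi|>r_j^{-1/4}$ we have $m_s(\xi)\geq a_j/4$. Translation invariance of $\B_s$, \eqref{eq:blower} and \eqref{eq:orth} now yield, for all $s\in[1/2,1)$,
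\begin{equation}\label{eq:gain}
\B_s(u,v_j)=\tfrac12\B_s(v_j,v_j)\geq ca_j\ell_j-C\eps\ell_j^2\geq\tfrac c2a_j\ell_j.
\end{equation}
The last step uses $\eps\leq a_j$ and again that $\ell_*$ is small. The constants in this step do not depend on $\ell_*$, so this fixes $\ell_*=\ell_*(d)$.

\medskip
\textbf{Step 5: Summing the scales.} For a finite non-empty $\mathcal J'\subset\mathcal J$ put $\phi:=\sum_{j\in\mathcal J'}a_jv_j$ and $D:=\sum_{j\in\mathcal J'}a_j^2\ell_j$. By \eqref{eq:orth},
\[
[\phi]_s^2\leq C\norm{\nabla\phi}^2\leq C\sum_{i,j\in\mathcal J',\ i\leq j}\big(a_i\sqrt{\ell_i}\big)\big(a_j\sqrt{\ell_j}\big)\sqrt{\ell_j/\ell_i}\leq CD,
\]
where the last step is Schur's test, since $\ell_j$ decays geometrically along $\mathcal J$. By \eqref{eq:gain} and \eqref{eq:error},
\[
cD\leq\B_s(u,\phi)=\E_s(u_s-u,\phi)\leq C[u_s-u]_s\sqrt D.
\]
Exhausting $\mathcal J$ gives $[u_s-u]_s^2\geq c\sum_{j\in\mathcal J}a_j^2\ell_j$. Together with \eqref{eq:discrete}, this completes the proof.
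\end{proof}

\appendix

\section{The normalization constant}\label{app:norm}

The singular integral with symbol $|\xi|^{2s}$ carries the constant $s4^s\Gamma(s+d/2)/(\pi^{d/2}\Gamma(1-s))$. Dividing $4C_{s,d}$ by it, we obtain \eqref{eq:symbol} with
\[
\kappa_s=\frac{4^{1-s}\,\Gamma(2-s)\,\Gamma(1+d/2)}{s\,\Gamma(s+d/2)}.
\]
So $s\kappa_s$ is smooth and positive on $[0,1]$, and $\kappa_1=1$. The usual normalization corresponds to $\kappa_s\equiv1$ and $\beta=0$. All proofs apply to it after dividing $F_s$ by the above $\kappa_s$.

\section{Properties of the periodic model}\label{app:model}

Smooth functions with compact support above the graph are dense in $X_\gamma$. To see this, cut off at infinity using the one-dimensional Hardy inequality, translate upwards, and mollify. Consequently $U_\gamma=(x_d-b)_++w_\gamma$, where $w_\gamma\in X_\gamma$ is the unique solution of
\begin{equation}\label{eq:riesz}
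\int\nabla w_\gamma\cdot\nabla\phi\dd x=\int_\T\phi(x',b)\dd x'\qquad\text{for all }\phi\in X_\gamma.
\end{equation}
By uniqueness, $U_\gamma$ does not depend on $b$, and $U_\gamma(\cdot+y)=U_{\gamma(\cdot+y')-y_d}$. For $x_d>\max\gamma$, the horizontal mean of $U_\gamma$ is affine in $x_d$. Its slope is one, because $\nabla w_\gamma\in L^2$.

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Take $b>\max\gamma+t$. By \eqref{eq:riesz}, $U_\gamma-U_{\tilde\gamma}=w_\gamma-w_{\tilde\gamma}$ is orthogonal to $X_{\tilde\gamma}$.

(a) Testing \eqref{eq:riesz} with the negative part of $w_\gamma$ gives $w_\gamma\geq0$, and likewise $w_{\tilde\gamma}\geq0$. Hence $(w_{\tilde\gamma}-w_\gamma)_+\in X_{\tilde\gamma}$, and it vanishes by orthogonality. The second claim follows since $\gamma(\cdot+y')-y_d\leq\gamma$.

(b) Orthogonality and \eqref{eq:riesz} give
\[
\norm{\nabla(U_\gamma-U_{\tilde\gamma})}^2=\int_\T(U_\gamma-U_{\tilde\gamma})(x',b)\dd x'.
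\]
This equals $t$ if $\tilde\gamma=\gamma+t$, since the slope is one. In general it is at most $t$, by (a).

(c) Lipschitz graphs are regular for the Dirichlet problem, so $U_{\tilde\gamma}$ is continuous. It is non-negative, harmonic above the graph and zero elsewhere, hence subharmonic. Testing with a function of $x_d$ shows that $\mu_{\tilde\gamma}$ has mass one. For continuous $\phi\in X_\gamma$ with compact support we have $\int\phi\dd\mu_{\tilde\gamma}=-\int\nabla U_{\tilde\gamma}\cdot\nabla\phi\dd x$ and $\int\nabla U_\gamma\cdot\nabla\phi\dd x=0$. A cut-off at infinity gives the formula for all continuous $\phi\in X_\gamma$. The choice $\phi=U_\gamma-U_{\tilde\gamma}$ yields the first displayed identity. Applying that identity to the pair $\gamma-t\leq\gamma$ and using (b) yields the second.
\end{proof}

\end{document}
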